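\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\tC}{\widetilde{Coh}}
\newcommand{\ua}{\underline{\alpha}}
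\newcommand{\ub}{\underline{\beta}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[PBW bases without purity]{KLR-Schur algebras of coherent sheaves on a curve:\\ PBW bases without purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffmann and Yang constructed topological PBW bases of the Schur and KLR algebras of coherent sheaves on $\P^1$. Their proof rests on the cohomological purity of certain open pieces of Steinberg stacks. We give a short proof in which purity plays no role: the PBW classes can be formed over every open substack of a suitable base, and there they split the localization sequences. The argument works for every smooth projective curve, and shows that each homology class is in a unique way a locally finite sum of PBW elements. We also derive their limit construction, in terms of the Kronecker quiver, from a degree estimate.
\end{abstract}

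\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation}
KLR algebras \cite{KL,Ro} and quiver Schur algebras \cite{SW} can be realized in the Borel-Moore homology of stacks which classify a quiver representation with two filtrations \cite{VV}. Their study usually starts from a basis theorem. The relative position of the filtrations cuts the stack into finitely many cells, and to each cell one attaches products of generators whose leading terms form a basis of its homology, see \cite{VV,SW,Sa,Pr}. Maksimau and Minets \cite{MM1} replaced quiver representations by torsion sheaves on a curve. Schiffmann and Yang \cite{SY} then treated sheaves of any rank on $\P^1$. Their main theorem \cite[Theorem 4.4]{SY} provides a topological basis of the resulting algebras, called the PBW basis.

In positive rank there may be infinitely many cells, with infinite chains in both directions for the closure order. This is a real obstacle: a bi-infinite chain of projective lines is paved by affine lines, yet its first Borel-Moore homology group is nonzero. The solution of \cite{SY} is an exhaustion by quasi-compact opens which meet each cell in a stack with pure cohomology. Purity is obtained from a Bia{\l}ynicki-Birula decomposition of iterated Quot schemes, using that vector bundles on $\P^1$ split. We show here that purity can be dispensed with.

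\subsection{Main results}
Let $C$ be a smooth connected projective complex curve and let $Coh_\alpha$ be the stack of coherent sheaves on $C$ of class $\alpha=(\text{rank},\text{degree})$. For compositions $\ua,\ua'$ of $\alpha$, the Steinberg stack $Z=Z_{\ua,\ua'}$ classifies a sheaf with two filtrations, of types $\ua$ and $\ua'$. The Schur algebra is $A_\alpha=\bigoplus_{\ua,\ua'}\rH_*(Z_{\ua,\ua'})$, and the KLR algebra $\sR_\alpha$ is the sum of some of these summands. The cells $Z(w)$ are indexed by the set $W(\ua,\ua')$ of matrices of classes with row sums $\ua$ and column sums $\ua'$. Put $d_w=\dim Z(w)$ and $\Lambda_w=\rH^*(\prod_{i,j}Coh_{w_{ij}})$. For $c\in\Lambda_w$, the PBW element $\bb_{c,w}$ is the product of a split, the class $c$, a reduced sequence of crossings and a merge (Definition~\ref{def:PBW}).

\begin{thmx}[Theorem~\ref{thm:main}]\label{thm:A}
For any $\ua,\ua'$ and any $k\in\Z$ there is an isomorphism
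\[
\prod_{w\in W(\ua,\ua')}\Lambda_w^{2d_w-k}\xrightarrow{\ \sim\ }\rH_k(Z_{\ua,\ua'}),\qquad (c_w)_w\mapsto\sum_w\bb_{c_w,w}.
\]
In particular, when $c$ runs through a basis of each $\Lambda_w$, the elements $\bb_{c,w}$ form a topological basis of $A_\alpha$, and those lying in $\sR_\alpha$ form a topological basis of $\sR_\alpha$.
\end{thmx}

For $C=\P^1$ the second assertion is the theorem of Schiffmann and Yang. Our proof rests on one observation. Taking the factors of the first filtration maps $Z$ to $B=\prod_iCoh_{\alpha_i}$. The cell $Z(w)$ retracts, over $B$, onto a smooth stack $T_w$ with cohomology $\Lambda_w$. Moreover
\[
\bb_{c,w}=\Pi_*(\rho^*c\cap\sigma_w)\qquad\text{for a correspondence}\qquad T_w\xleftarrow{\ \rho\ }S_w\xrightarrow{\ \Pi\ }Z
\]
over $B$ and a class $\sigma_w\in\rH_*(S_w)$. This formula makes sense above any open $U\subset B$, for any class $c$ on the preimage $T_{w,U}$ of $U$, \emph{whether or not $c$ extends to $T_w$}. It therefore lifts every homology class of $Z(w)_U$, and the localization sequences split. For quasi-compact $U$ we get $\rH_*(Z_U)\simeq\bigoplus_w\rH^*(T_{w,U})$, and Theorem~\ref{thm:A} is the limit of these isomorphisms. The groups $\rH^*(T_{w,U})$ never have to be computed.

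\medskip

The other theorem of \cite{SY} compares $\P^1$ with the Kronecker quiver. Theorem~\ref{thm:A} does not depend on it, but it also has a short proof, which we include. Let $A^{n,m}_\alpha$ be defined as $A_\alpha$ is, using only the sheaves $F$ with $F(m-1)$ globally generated and taking filtrations in the $n$th tilted heart, a copy of the category of Kronecker modules.

\begin{thmx}[Theorem~\ref{thm:limit}; {\cite[Corollary 3.5]{SY}}]\label{thm:B}
For $C=\P^1$ there is a canonical isomorphism of algebras $A_\alpha\simeq\varprojlim_m\lim_nA^{n,m}_\alpha$.
\end{thmx}

No result of \cite{SY} is used below, but we take several constructions from that paper: the cells, the elements $\bb_{c,w}$, the stacks $S_w$ and $T_w$, the opens $Z_U$, and the idea of following a strand in Proposition~\ref{prop:projection}. Besides purity, which we neither use nor reprove, two steps are replaced. The closure property of the cells, deduced there from the Kronecker quiver, comes here from semicontinuity. The leading term of $\bb_{c,w}$, found there with tangent complexes, comes here from a dimension count.

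Our decomposition of $\rH_*(Z_U)$ is a form of the Mackey formula. For quivers this formula goes back to Lusztig \cite[\S9.2]{Lu}, who splits the Mackey filtration using weights. A splitting by parity appears in \cite[Proposition 4.12]{MM2}. Bu and Hennecart \cite{BH} construct Mackey filtrations on quasi-compact smooth stacks with a good moduli space, a class which excludes $Coh_\alpha$ in positive rank. Splitting localization sequences by explicit lifts is an old device, compare the cellular fibration lemma \cite[\S5.5]{CG}.

\subsection{Organization of paper}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:steinberg} describes the cells of the Steinberg stacks. In Section~\ref{sec:PBW} we define the PBW elements and prove Theorem~\ref{thm:A}. Section~\ref{sec:limit} contains the proof of Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the results which are quoted without proof.

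\subsection{Stacks and Borel-Moore homology}
Stacks are algebraic and locally of finite type over $\C$. We write $\rH^*$ for cohomology and $\rH_*$ for Borel-Moore homology, with rational coefficients; both depend only on the reduced stack. Our stacks $\sX$ are increasing unions of sequences of open quotient stacks of finite type. The groups of the latter are finite-dimensional in each degree, so by the Mittag-Leffler criterion
\begin{equation}\label{eq:lim}
\rH_k(\sX)=\varprojlim_V\rH_k(V),\qquad \rH^k(\sX)=\varprojlim_V\rH^k(V),
\end{equation}
where $V$ runs through the quasi-compact open substacks. The kernels of the restrictions to these $V$ define the topology of $\rH_*(\sX)$. As in \cite{SY}, a \emph{topological basis} is a linearly independent family with dense span.

We freely use the localization long exact sequence, the compatibility of proper pushforward with open restriction, Poincar\'e duality for smooth stacks, and the invariance of cohomology under pullback to a vector bundle stack.

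\subsection{The stack of coherent sheaves}
The class of a coherent sheaf $F$ on $C$ is $[F]=(\mathrm{rank}\,F,\deg F)$. We order $\Z^2$ lexicographically and put $(\Z^2)^+=\{\alpha\ge0\}$, zero included. If $F'\subset F$ then $[F']\le[F]$, with equality only for $F'=F$. The Euler form is denoted by $\langle\,,\rangle$. A \emph{family} over a scheme $T$ is a $T$-flat coherent sheaf on $T\times C$. We use the following facts.

\begin{enumerate}
\item[(C1)] The stack $Coh_\alpha$ is smooth and irreducible, of dimension $-\langle\alpha,\alpha\rangle$. It is exhausted by open substacks $[Q/GL_n]$, with $Q$ a smooth open subscheme of a Quot scheme; see e.g.\ \cite[\S4.6]{LMB} and \cite[\S2.2]{HL}.
\item[(C2)] The stack of extensions $0\to F'\to F\to F''\to0$ with $[F']=\beta'$ and $[F'']=\beta''$ is a vector bundle stack of rank $-\langle\beta'',\beta'\rangle$ over $Coh_{\beta'}\times Coh_{\beta''}$ \cite[Corollary 3.2]{GHS}.
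\item[(C3)] If $T$ is reduced, a coherent sheaf on $T\times C$ whose fibers have constant class is $T$-flat \cite[Proposition 2.1.2]{HL}. For any $T$, a map from a coherent sheaf to a family which is injective on all fibers is injective, with $T$-flat cokernel \cite[Theorem 22.5]{Ma}.
\end{enumerate}

Let $\ub=(\beta_1,\dots,\beta_n)$ be a sequence in $(\Z^2)^+$ with sum $\alpha$. We write $\tC_{\ub}$ for the stack of filtrations $0=H_0\subset\dots\subset H_n$ in which $H_a/H_{a-1}$ is a family of class $\beta_a$. Deleting the zero entries of $\ub$ does not change it. Being a tower of relative Quot schemes, it is representable and proper over $Coh_\alpha$. By (C2) it is also a tower of vector bundle stacks over $\prod_aCoh_{\beta_a}$. Hence it is smooth and irreducible, and
\begin{equation}\label{eq:dimflag}
\dim\tC_{\ub}=-\sum_{a\le b}\langle\beta_b,\beta_a\rangle .
\end{equation}

\subsection{Intersection products}\label{sec:intersection}
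Let $Y=\tC_{\ub}$ and let $N,N'$ be representable and proper over $Y$. The refined Gysin map of the diagonal of $Y$ gives a product
\[
\rH_i(N)\otimes\rH_j(N')\to\rH_{i+j-2\dim Y}(N\times_YN'),\qquad x\otimes x'\mapsto x\cdot_Yx'.
\]
Above each open $[Q/GL_n]\subset Coh_\alpha$ this is the usual equivariant product for schemes over a smooth variety, and one passes to the limit by \eqref{eq:lim}; see \cite[Chapters 6 and 19]{Fu}, \cite{EG} and \cite[\S2.6]{CG}. The product is associative, commutes with proper pushforward and cap products, and satisfies $x\cdot_Y[Y]=x$.

We also need the positivity of proper intersections \cite[Proposition 7.1]{Fu}. Let $X_0\to Y_1\leftarrow X_1\to\dots\leftarrow X_m$ be morphisms over $Coh_\alpha$ between stacks of filtrations, and let $V$ be an irreducible open substack of $X_0\times_{Y_1}\dots\times_{Y_m}X_m$. If $\dim V=\sum_k\dim X_k-\sum_k\dim Y_k$, then $[X_0]\cdot_{Y_1}\cdots\cdot_{Y_m}[X_m]$ restricts on $V$ to a positive multiple of $[V_{\mathrm{red}}]$.

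\section{Steinberg stacks}\label{sec:steinberg}

In this section we partition the Steinberg stacks into cells. We show that each cell is smooth, and that it retracts onto a product of stacks of filtrations.

\subsection{The cell partition}
Let $\Seq(\alpha)$ be the set of sequences of nonzero elements of $(\Z^2)^+$ with sum $\alpha$. Fix two of them, $\ua=(\alpha_1,\dots,\alpha_s)$ and $\ua'=(\alpha'_1,\dots,\alpha'_l)$. The \emph{Steinberg stack} is
\[
Z=Z_{\ua,\ua'}=\tC_{\ua}\times_{Coh_\alpha}\tC_{\ua'} .
\]
Its points are written $(F,F_\bullet,G_\bullet)$.

Give $P=\{1,\dots,s\}\times\{1,\dots,l\}$ the product order. Let $W=W(\ua,\ua')$ be the set of matrices $w=(w_p)_{p\in P}$ with entries in $(\Z^2)^+$, row sums $\alpha_i$ and column sums $\alpha'_j$. Put $w_{\le p}=\sum_{q\le p}w_q$. The \emph{type} of a point of $Z$ is the matrix $w\in W$ of classes of the sheaves
\[
(F_i\cap G_j)/(F_{i-1}\cap G_j+F_i\cap G_{j-1}).
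\]
By inclusion-exclusion, it is characterized by $[F_i\cap G_j]=w_{\le(i,j)}$ for all $i,j$. Write $w'\le w$ if $w'_{\le p}\ge w_{\le p}$ for all $p$. Let $Z(w)$ and $Z(\le w)$ be the loci of points of type $w$ and of type at most $w$.

\begin{lemma}\label{lem:closed}
A quasi-compact open substack of $Z$ meets finitely many $Z(w)$. The locus $Z(\le w)$ is closed in $Z$, and $Z(w)$ is open in $Z(\le w)$.
\end{lemma}

\begin{proof}
At every point of $Z$ we have
\begin{equation}\label{eq:sum}
[F_i\cap G_j]=[F_i]+[G_j]-[F]+[F/(F_i+G_j)],
\end{equation}
and the formation of $F/(F_i+G_j)$ commutes with base change. Let $N$ be any coherent sheaf on $T\times C$, with $T$ of finite type. By generic flatness, $t\mapsto[N_t]$ takes finitely many values, on constructible sets. This function can only increase under specialization. Indeed, over a discrete valuation ring, dividing $N$ by its torsion over that ring gives a flat sheaf with the same generic fiber, whose special fiber is a quotient of that of $N$. So the sets $\{t:[N_t]\ge\beta\}$ are closed. This proves the first two claims. The third follows, since $Z(\le w)\setminus Z(w)$ is locally a finite union of sets $Z(\le w')$.
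\end{proof}

We give the locally closed subsets $Z(w)$ their reduced structure, and call them \emph{cells}.

\subsection{The structure of a cell}
Fix $w\in W$. An \emph{ideal} is a subset of $P$ closed under passing to smaller elements. A \emph{grid} on an ideal $\lambda$, over a scheme $T$, is a commutative diagram $(M_p)_{p\in\lambda}$ of coherent sheaves on $T\times C$ such that each map
\[
M_{<p}:=\varinjlim_{q<p}M_q\longrightarrow M_p
\]
is injective and its cokernel $E_p$ is a family of class $w_p$. Concretely, $M_{<(i,j)}$ is the pushout of $M_{i-1,j}$ and $M_{i,j-1}$ along $M_{i-1,j-1}$, where terms with an index $0$ are zero. Grids are stable under base change, and form a stack $\sG_\lambda$.

For an ideal $\mu\subset\lambda$ put $M_\mu=\varinjlim_{q\in\mu}M_q$. Then $M_{\mu\cup\nu}$ is the pushout of $M_\mu$ and $M_\nu$ along $M_{\mu\cap\nu}$. Taking $\nu=\{q\le p\}$, we see that adding one element $p$ to an ideal gives an exact sequence
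\[
0\to M_\mu\to M_{\mu\cup\{p\}}\to E_p\to0 .
\]
So $M_\mu$ is a family of class $\sum_{q\in\mu}w_q$. It is a subsheaf of $M_\lambda$ with flat quotient, and
\begin{equation}\label{eq:lattice}
M_{\mu\cup\nu}=M_\mu+M_\nu,\qquad M_{\mu\cap\nu}=M_\mu\cap M_\nu .
\end{equation}

The next result is stated as classical in \cite[Lemma 2.4]{SY}; we include a proof.

\begin{proposition}\label{prop:cell}
Setting $M_{ij}=F_i\cap G_j$ gives an isomorphism $Z(w)\simeq\sG_P$. The cell $Z(w)$ is smooth and irreducible, of dimension
\[
d_w=-\sum_{q\le p}\langle w_p,w_q\rangle .
\]
\end{proposition}

\begin{proof}
If $p$ is maximal in $\lambda$, a grid on $\lambda$ consists of a grid on $\lambda\setminus\{p\}$, a family $E_p$, and an extension of $E_p$ by $M_{<p}$. By (C2), $\sG_\lambda$ is a vector bundle stack of rank $-\sum_{q<p}\langle w_p,w_q\rangle$ over $\sG_{\lambda\setminus\{p\}}\times Coh_{w_p}$. By induction, $\sG_P$ is smooth and irreducible of dimension $d_w$.

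A grid on $P$ gives two filtrations $F_i=M_{il}$ and $G_j=M_{sj}$ of $F=M_{sl}$. By \eqref{eq:lattice} we have $F_i\cap G_j=M_{ij}$, also on fibers. As $\sG_P$ is reduced, this defines a morphism $\sG_P\to Z(w)$.

To invert it, work on a smooth chart of $Z(w)$, which is a reduced scheme. There $F/(F_i+G_j)$ is flat, by \eqref{eq:sum} and (C3). In the exact sequence
\[
0\to F_i\cap G_j\to F\to F/F_i\oplus F/G_j\to F/(F_i+G_j)\to0
\]
the last three terms are thus flat. So $M_{ij}=F_i\cap G_j$ is flat and commutes with base change. On each fiber, $M_{<(i,j)}\to M_{ij}$ is the inclusion of $F_{i-1}\cap G_j+F_i\cap G_{j-1}$ in $F_i\cap G_j$. By (C3), $(M_{ij})$ is a grid. The two constructions are inverse to each other.
\end{proof}

\subsection{Retraction onto the rows}
Put
\[
B=\prod_{i=1}^sCoh_{\alpha_i},\qquad T_w=\prod_{i=1}^s\tC_{(w_{i1},\dots,w_{il})} .
\]
The stack $T_w$ is proper over $B$. The morphism $Z\to\tC_{\ua}\to B$, which records the sheaves $F_i/F_{i-1}$, is of finite type. For a stack $\sX$ over $B$ and an open $U\subset B$, we write $\sX_U$ for the preimage of $U$.

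By \eqref{eq:lattice}, the sheaves $M_{ij}/M_{i-1,j}$ attached to a grid form, for fixed $i$, a filtration of $F_i/F_{i-1}$ with factors $E_{ij}$. This defines a morphism $f:Z(w)\to T_w$ over $B$.

\begin{lemma}\label{lem:retract}
The morphism $f$ has a section. For any open $U\subset B$, the pullback $f^*:\rH^*(T_{w,U})\to\rH^*(Z(w)_U)$ is an isomorphism.
\end{lemma}

\begin{proof}
A section $\iota$ sends filtrations $N_{i1}\subset\dots\subset N_{il}$ ($1\le i\le s$) to the grid $M_{ij}=N_{1j}\oplus\dots\oplus N_{ij}$. We connect $\iota f$ to the identity by the Rees construction. Given a grid $M$ over $T$, put
\[
\widetilde M_{ij}=\bigoplus_{n\ge0}t^nM_{\min(n,i),\,j}\ \subset\ M_{ij}[t].
\]
Looking at each power of $t$, we see that $\widetilde M_{<(i,j)}\to\widetilde M_{ij}$ is injective with cokernel $t^iE_{ij}[t]$, and that $\widetilde M_{ij}/\widetilde M_{i-1,j}=t^i(M_{ij}/M_{i-1,j})[t]$. Thus $\widetilde M$ is a grid over $\A^1\times T$, and it defines a morphism $h:\A^1\times Z(w)\to Z(w)$ over $T_w$.

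The fiber of $\widetilde M_{ij}$ is $M_{ij}$ at $t=1$ and $\bigoplus_{n\le i}M_{nj}/M_{n-1,j}$ at $t=0$. So $h_1=\mathrm{id}$ and $h_0=\iota f$. All these maps restrict to the preimages of $U$, where homotopy invariance shows that $\iota^*$ is inverse to $f^*$.
\end{proof}

\section{PBW bases of Schur algebras}\label{sec:PBW}

We now recall from \cite[Sections 3 and 4]{SY} the algebras and their PBW elements, and prove Theorem~\ref{thm:A}.

\subsection{Convolution, split and merge}
The convolution of $x\in\rH_*(Z_{\ua,\ua'})$ and $x'\in\rH_*(Z_{\ua',\ua''})$ is the pushforward $x*x'$ of $x\cdot_Yx'$ to $Z_{\ua,\ua''}$, where $Y=\tC_{\ua'}$. The \emph{Schur algebra} is
\[
A_\alpha=\bigoplus_{\ua,\ua'\in\Seq(\alpha)}\rH_*(Z_{\ua,\ua'}).
\]
The \emph{KLR algebra} $\sR_\alpha$ is the sum of the terms for which all entries of $\ua$ and $\ua'$ have rank one or equal $(0,1)$.

Suppose that $\ua$ is obtained from $\ub$ by adding up consecutive entries. Forgetting steps of a filtration maps $\tC_{\ub}$ to $\tC_{\ua}$, and hence to $Z_{\ua,\ub}$ and to $Z_{\ub,\ua}$. The two pushforwards of $[\tC_{\ub}]$ are called the \emph{split} and the \emph{merge}. They are \emph{elementary} if only two entries are added. A class $c\in\rH^*(\tC_{\ub})$ is viewed in $A_\alpha$ by pushing $c\cap[\tC_{\ub}]$ forward to $Z_{\ub,\ub}$.

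\subsection{The PBW elements}
Fix $w\in W$. The set $P$ can be totally ordered by reading it row by row, or column by column. Choose total orders $\prec_0,\dots,\prec_m$ leading from the first order to the second, such that each step exchanges two adjacent elements and no pair is exchanged twice. This amounts to choosing a reduced decomposition of a permutation, and any choice will do. Note that $q\le p$ if and only if $q\preceq_0p$ and $q\preceq_mp$. Therefore each incomparable pair is exchanged exactly once, no comparable pair is exchanged, and the initial segments of each $\prec_k$ are ideals.

Let $X_k$ be the stack of filtrations whose factors have the classes $w_p$, listed in the order $\prec_k$. For $1\le k\le m$, define $Y_k$ likewise, with the two entries exchanged at step $k$ replaced by their sum. We obtain forgetful morphisms
\[
\tC_{\ua}=Y_0\leftarrow X_0\to Y_1\leftarrow X_1\to\dots\to Y_m\leftarrow X_m\to Y_{m+1}=\tC_{\ua'} .
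\]
Let $\mathsf S_k$ be the split attached to $Y_k\leftarrow X_k$, and $\mathsf M_k$ the merge attached to $X_k\to Y_{k+1}$. The products $\mathsf M_{k-1}*\mathsf S_k$ are the \emph{crossings}.

Passing to the induced filtrations of the $F_i/F_{i-1}$ gives morphisms $X_0\to T_w\to\prod_pCoh_{w_p}$. Both $X_0$ and $T_w$ are towers of vector bundle stacks over this product, so we may identify
\[
\Lambda_w:=\rH^*\Big(\prod_pCoh_{w_p}\Big)=\rH^*(T_w)=\rH^*(X_0).
\]

\begin{definition}\label{def:PBW}
For $c\in\Lambda_w$, the \emph{PBW element} is
\[
\bb_{c,w}=\mathsf S_0*c*(\mathsf M_0*\mathsf S_1)*\dots*(\mathsf M_{m-1}*\mathsf S_m)*\mathsf M_m\ \in\ \rH_*(Z).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\ua,\ua'\in\Seq(\alpha)$ and $k\in\Z$. A quasi-compact open substack of $Z$ being given, the elements $\bb_{c,w}$ restrict to zero on it for all but finitely many $w$. The resulting map
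\[
\prod_{w\in W}\Lambda_w^{2d_w-k}\longrightarrow\rH_k(Z),\qquad(c_w)_w\mapsto\sum_w\bb_{c_w,w}
\]
is an isomorphism. If $\B_w$ is a basis of $\Lambda_w$ for each $w$, then $\{\bb_{c,w}\mid w\in W,\ c\in\B_w\}$ is a topological basis of $\rH_*(Z)$. Taking the union over the relevant pairs $(\ua,\ua')$ gives topological bases of $A_\alpha$ and of $\sR_\alpha$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{The projection map}
Consider the stack and the class
\[
S_w=X_0\times_{Y_1}X_1\times_{Y_2}\dots\times_{Y_m}X_m,\qquad \sigma_w=[X_0]\cdot_{Y_1}[X_1]\cdot_{Y_2}\cdots\cdot_{Y_m}[X_m]\in\rH_*(S_w).
\]
Let $\Pi:S_w\to Z$ be given by the maps to $Y_0$ and $Y_{m+1}$. It is representable and proper. Let $\rho$ be the composition $S_w\to X_0\to T_w$. The morphisms $\Pi$ and $\rho$ induce the same morphism $S_w\to B$.

By the rules of Section~\ref{sec:intersection}, $\mathsf S_0*c*\mathsf M_0$ is the pushforward of $c\cap[X_0]$ to $Y_0\times_{Coh_\alpha}Y_1$, and $\mathsf S_k*\mathsf M_k$ is the pushforward of $[X_k]$ to $Y_k\times_{Coh_\alpha}Y_{k+1}$. Multiplying these classes, we find
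\begin{equation}\label{eq:formula}
\bb_{c,w}=\Pi_*(\rho^*c\cap\sigma_w).
\end{equation}

A grid $M$ on $P$ gives a point of each $X_k$, namely the filtration by the subsheaves $M_\mu$, with $\mu$ an initial segment of $\prec_k$. This defines a morphism $\gamma:Z(w)\to S_w$. The composition $\Pi\gamma$ is the inclusion of the cell, and $\rho\gamma=f$ by \eqref{eq:lattice}.

\begin{proposition}\label{prop:projection}
The following hold.
\begin{enumerate}
\item[(i)] The image of $\Pi$ lies in $Z(\le w)$. In particular $S_w^\circ=\Pi^{-1}(Z(w))$ is open in $S_w$.
\item[(ii)] The morphism $\gamma$ identifies $Z(w)$ with $(S_w^\circ)_{\mathrm{red}}$.
\item[(iii)] The class $\sigma_w$ has degree $2d_w$, and restricts on $S_w^\circ$ to $a_w[Z(w)]$ for some $a_w>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(H^0,\dots,H^m)$ be a point of $S_w$, with image $(F,F_\bullet,G_\bullet)$. Write $H^k_p$ for the step of the filtration $H^k$ which corresponds to the segment $\{q\preceq_kp\}$. For $p=(i,j)$ put
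\[
K_p=H^0_p\cap H^1_p\cap\dots\cap H^m_p .
\]
Since $H^0_p\subset F_i$ and $H^m_p\subset G_j$, we have $K_p\subset F_i\cap G_j$. Now $H^k_p\supset H^{k-1}_p$, unless step $k$ moves $p$ below some $q$. In that case $H^k_p$ is a subsheaf of $H^{k-1}_p$ with quotient of class $w_q$, and intersecting with it lowers the class of a subsheaf of $H^{k-1}_p$ by at most $w_q$. This happens once for each $q$ with $q\prec_0p$ and $p\prec_mq$. Hence
\[
[F_i\cap G_j]\ \ge\ [K_p]\ \ge\ \sum_{q\preceq_0p}w_q-\sum_{q\prec_0p,\ p\prec_mq}w_q\ =\ w_{\le p}.
\]

(ii) Suppose that $(F,F_\bullet,G_\bullet)$ has type $w$, and let $M$ be its grid. The inequalities above are then equalities, so $K_q=M_q$ for all $q$. It follows that $H^k_p$ contains $\sum_{q\preceq_kp}M_q$. These two sheaves have the same class, so they are equal. Thus $\gamma$ maps onto $S_w^\circ$. Being a section of the separated morphism $S_w\times_ZZ(w)\to Z(w)$, it is also a closed immersion into $S_w\times_ZZ(w)$. This proves (ii).

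(iii) By \eqref{eq:dimflag} we have $\dim X_0=-\sum_{q\preceq_0p}\langle w_p,w_q\rangle$. If step $k$ exchanges $q\prec_0p$, the same formula gives $\dim X_k-\dim Y_k=\langle w_p,w_q\rangle$. These terms cancel the contribution of the incomparable pairs to $\dim X_0$, so
\[
\sum_{k=0}^m\dim X_k-\sum_{k=1}^m\dim Y_k=d_w .
\]
By (ii) and Proposition~\ref{prop:cell}, $S_w^\circ$ is irreducible of this dimension. The claim now follows from the positivity of proper intersections.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For any open $U\subset B$, define
\[
\phi_{w,U}:\rH^{2d_w-k}(T_{w,U})\to\rH_k(Z_U),\qquad c\mapsto\Pi_*\big(\rho^*c\cap\sigma_w|_{S_{w,U}}\big).
\]
These maps commute with restriction to smaller opens, and $\phi_{w,B}(c)=\bb_{c,w}$ by \eqref{eq:formula}.

\begin{proposition}\label{prop:local}
Let $U\subset B$ be a quasi-compact open substack. Then $T_{w,U}$ is empty for all but finitely many $w$, and for each $k$ the map
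\[
\sum_w\phi_{w,U}:\ \bigoplus_{w\in W}\rH^{2d_w-k}(T_{w,U})\longrightarrow\rH_k(Z_U)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The stack $Z_U$ is quasi-compact, so it meets finitely many cells $Z(w^1),\dots,Z(w^N)$. For any other $w$, the stack $T_{w,U}$ is empty because $f$ has a section. Choose the numbering so that $w^a\le w^b$ implies $a\le b$. By Lemma~\ref{lem:closed}, the sets
\[
Z_n=Z(w^1)_U\cup\dots\cup Z(w^n)_U,\qquad 0\le n\le N,
\]
are closed in $Z_U$.

Let $w=w^n$. By Proposition~\ref{prop:projection}(i), $\Pi$ maps $S_{w,U}$ into $Z_n$, so the formula for $\phi_{w,U}$ defines a map $\psi_n:\rH^*(T_{w,U})\to\rH_*(Z_n)$. Compose it with the restriction $r$ to the open subset $Z_n\setminus Z_{n-1}=Z(w)_U$. Parts (ii) and (iii) of the same proposition, with $\rho\gamma=f$, give
\[
r\,\psi_n(c)=a_w\,f^*c\cap[Z(w)_U].
\]
By Lemma~\ref{lem:retract} and Poincar\'e duality, $r\psi_n$ is an isomorphism. So $r$ is onto in every degree, and the localization sequence breaks into short exact sequences
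\[
0\to\rH_k(Z_{n-1})\to\rH_k(Z_n)\xrightarrow{\ r\ }\rH_k(Z(w)_U)\to0 ,
\]
which are split by $\psi_n$. Thus $\rH_k(Z_n)\simeq\rH_k(Z_{n-1})\oplus\rH^{2d_w-k}(T_{w,U})$. We conclude by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $U$ runs through the quasi-compact opens of $B$, the stacks $Z_U$ and $T_{w,U}$ are cofinal among the quasi-compact opens of $Z$ and $T_w$. The restriction of $\bb_{c,w}$ to $Z_U$ is $\phi_{w,U}(c|_{T_{w,U}})$. It vanishes when $T_{w,U}$ is empty, which gives the first assertion.

The direct sum in Proposition~\ref{prop:local} is finite, hence is a product, and products commute with projective limits. By \eqref{eq:lim},
\[
\rH_k(Z)=\varprojlim_U\rH_k(Z_U)\simeq\prod_w\varprojlim_U\rH^{2d_w-k}(T_{w,U})=\prod_w\Lambda_w^{2d_w-k},
\]
and this isomorphism sends $(c_w)_w$ to $\sum_w\bb_{c_w,w}$. In particular the map $\bigoplus_w\Lambda_w\to\rH_*(Z)$ is injective. Its image is dense, because on each $Z_U$ the sum $\sum_w\bb_{c_w,w}$ agrees with a finite partial sum. The assertions on topological bases follow.
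\end{proof}

\begin{corollary}
The elementary splits, the elementary merges and the tautological classes generate a dense subalgebra of $A_\alpha$.
\end{corollary}

\begin{proof}
By the rules of Section~\ref{sec:intersection}, every split or merge is a product of elementary ones. By Heinloth's theorem \cite{He}, the ring $\rH^*(Coh_\beta)$ is generated by tautological classes, that is, by K\"unneth components of Chern classes of the universal sheaf. So the subalgebra contains all the $\bb_{c,w}$.
\end{proof}

\section{The limit construction}\label{sec:limit}

In this section $C=\P^1$. We prove Theorem~\ref{thm:B}; the argument is independent of Sections~\ref{sec:steinberg} and~\ref{sec:PBW}, apart from the definition of $A_\alpha$.

\subsection{Tilted hearts}
For $n\ge1$, let $\sA_n\subset D^b(\mathrm{Coh}\,\P^1)$ consist of the objects $Q\oplus N[1]$, where $Q$ is a direct sum of a torsion sheaf and of line bundles of degree $>-n$, and $N$ is a direct sum of line bundles of degree $\le-n$. It is the heart of a $t$-structure, which $R\mathrm{Hom}(\sO(1-n)\oplus\sO(2-n),-)$ identifies with the category of Kronecker modules \cite{Be}. These are the hearts $\mathrm{Coh}^{\nu_n}$ of \cite{SY}, and $n\to\infty$ corresponds there to $\nu\to\frac12^+$.

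A sheaf $F$ lies in $\sA_m$ if and only if $\rH^1(F(m-2))=0$, or equivalently $F(m-1)$ is globally generated. These sheaves form quasi-compact open substacks $Coh^m_\alpha$, which exhaust $Coh_\alpha$.

For $n\ge m$, let $\tC^{n,m}_{\ua}$ be the stack of filtrations of type $\ua$, in the category $\sA_n$, of sheaves in $Coh^m_\alpha$. A $T$-point is a chain $F_1\to\dots\to F_s=F$ of perfect complexes on $T\times\P^1$, with $F\in Coh^m_\alpha(T)$, such that on each geometric fiber $F_i\to F$ is a monomorphism in $\sA_n$ and $[F_i]=\alpha_1+\dots+\alpha_i$. By (C3), the same description with $\mathrm{Coh}\,\P^1$ in place of $\sA_n$ gives the preimage $\tC^m_{\ua}$ of $Coh^m_\alpha$ in $\tC_{\ua}$. Convolution makes
\[
A^{n,m}_\alpha=\bigoplus_{\ua,\ua'\in\Seq(\alpha)}\rH_*\big(\tC^{n,m}_{\ua}\times_{Coh^m_\alpha}\tC^{n,m}_{\ua'}\big)
\]
into an algebra.

\subsection{Comparison of filtrations}
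Fix $m$ and define an additive function on classes by $e(r,d)=d+mr$.

\begin{lemma}\label{lem:sub}
Let $F'\to F\to F''\to F'[1]$ be a distinguished triangle with $F\in Coh^m_\alpha$. Suppose that $n\ge m$ and $n>m+e(F'')$. Then $F'$ and $F''$ are both sheaves if and only if they both lie in $\sA_n$.
\end{lemma}

\begin{proof}
Every quotient sheaf $Q$ of $F$ lies in $\sA_m$, hence in $\sA_n$, and satisfies $e(Q)\ge0$.

Suppose that $F'$ and $F''$ are sheaves. Then $F''\in\sA_n$. If $F'=\sO(a)\oplus K$, then $0\le e(F/K)=a+m+e(F'')$, so $a>-n$. Hence $F'\in\sA_n$.

Conversely, suppose that $F',F''\in\sA_n$ and write $F''=Q\oplus N[1]$. The long exact sequence of cohomology sheaves shows that $F'$ is a sheaf and that $Q$ is a quotient of $F$. Therefore
\[
n-m>e(F'')=e(Q)-e(N)\ge(n-m)\,\mathrm{rank}\,N,
\]
which forces $N=0$.
\end{proof}

\begin{theorem}\label{thm:limit}
We have $\tC^{n,m}_{\ua}=\tC^m_{\ua}$ as soon as $n>m$ and $n>m+e(\alpha_{i+1}+\dots+\alpha_s)$ for all $1\le i<s$. Consequently there is a canonical isomorphism of algebras
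\[
A_\alpha\simeq\varprojlim_m\ \lim_n\ A^{n,m}_\alpha .
\]
As in \cite{SY}, the limits are taken for each pair $(\ua,\ua')$ and each degree, and $\lim_n$ denotes the eventual value.
\end{theorem}

\begin{proof}
A morphism to an object of a heart is a monomorphism of that heart exactly when its source and its cone lie in the heart. By Lemma~\ref{lem:sub}, applied to the maps $F_i\to F$ on geometric fibers, the two stacks have the same $T$-points.

A convolution product depends only on the three stacks of filtrations involved and on their maps to $Coh^m_\alpha$. So $\lim_nA^{n,m}_\alpha$ is the algebra $\bigoplus_{\ua,\ua'}\rH_*(Z_{\ua,\ua'}\times_{Coh_\alpha}Coh^m_\alpha)$. Convolution commutes with restriction to open substacks of $Coh_\alpha$, so by \eqref{eq:lim} the projective limit of these algebras is $A_\alpha$.
\end{proof}

\end{document}
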